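\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Stacked floorplans and the growth of boxed patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An occurrence of a pattern in a permutation is boxed if its bounding rectangle
holds no further point. Whether a boxed pattern has only exponentially many
avoiders was known for all patterns except $2143$ and its reverse $3412$.
We settle this last case by proving a conjecture of Kitaev, Qiu and Xu: the
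growth is factorial. More precisely, for $n$ large, at least $n^{n/20}$
permutations of size $n$ avoid the boxed pattern $2143$. The proof places the
points of a permutation in logarithmically many floorplans at once, with one
point in each tile. We also show that the permutations avoiding both boxed
patterns are in bijection with packed floorplans, hence counted by Baxter
numbers. Finally, we prove that every boxed pattern of size at least two has a
growth exponent, and that it is smaller than $1$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Boxed patterns were introduced in 2013 by Avgustinovich, Kitaev and
Valyuzhenich \cite{AKV}, as a family of the mesh patterns of Br\"and\'en and
Claesson \cite{BC}. An occurrence of a pattern $\tau$ in a permutation is
\emph{boxed} if its bounding rectangle contains no other point of the
permutation. We write $a_n(\tau)$ for the number of permutations of size $n$
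with no boxed occurrence of $\tau$. By the theorem of Marcus and Tardos
\cite{MT}, a classical pattern has at most exponentially many avoiders.
Accordingly, the boxed pattern $\tau$ is said to have the \emph{Stanley--Wilf
property} if $a_n(\tau)\le C^n$ for some constant $C$. It is said to have
\emph{factorial growth} if $\log a_n(\tau)=\Theta(n\log n)$.
Earlier work on this alternative divides the patterns into three groups.

The first group, treated in \cite{AKV}, consists of all patterns but four.
For $1$, $12$, $21$, $132$, $213$, $231$ and $312$, boxed and classical
avoidance coincide, so the Stanley--Wilf property holds. For every other
$\tau\notin\{2143,3412,2413,3142\}$, replacing each point of an arbitrary
permutation by two adjacent points gives $a_n(\tau)\ge\lfloor n/2\rfloor!$.
The four remaining patterns were left as an open problem.

The second group is $\{2413,3142\}$. Kitaev, Qiu and Xu \cite{KQX} recently
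proved that avoiding the boxed pattern $2413$ amounts to avoiding the vincular
pattern $2-41-3$. These two patterns are therefore counted by the semi-Baxter
numbers of \cite{BGRR}, and they have the Stanley--Wilf property.

The third group is $\{2143,3412\}$. Doubling the points does not destroy the
boxed occurrences of these patterns. Kitaev, Qiu and Xu conjecture that their
growth is nevertheless factorial \cite[Section 7]{KQX}, but even the failure
of the Stanley--Wilf property remained open.

Our main result is a proof of this conjecture. We show that
\[
a_n(2143)=a_n(3412)\ \ge\ n^{n/20}\qquad\text{for all sufficiently large } n,
\]
which completes the answer to the question of \cite{AKV}.

Our presentation resembles the study of Baxter tree-like tableaux by Aval,
Boussicault, Bouvel, Guibert and Silimbani \cite{BTLT}. These authors generate
their objects by an insertion procedure, match the points with the tiles of a
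floorplan, and translate permutation patterns into configurations which the
insertion must not create. With one floorplan, we
show that the permutations avoiding both boxed patterns $2143$ and $3412$
correspond to the packed floorplans of \cite{BTLT}. But there are only
exponentially many of those. To reach factorial growth, we let a single set of
$n$ points carry about $\log n$ floorplans, and we make a linear number of free
choices between each floorplan and the next. The underlying point sets are
known in discrepancy theory as $(0,m,2)$-nets \cite{Nie}, and their
construction by independent local permutations is not new (see \cite{LPS}).
Our contribution is a rule for these permutations which excludes the boxed
pattern $2143$ at all scales simultaneously.

We proceed in four steps. Section~\ref{sec:ins} describes an insertion
procedure and locates the boxed occurrences that it creates.
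Section~\ref{sec:pfp} gives the bijection with packed floorplans.
Section~\ref{sec:stack} defines stacked floorplans and contains the main
construction. In Section~\ref{sec:growth}, we prove that
$\log a_n(\tau)/(n\log n)$ converges, deduce the bound above and the
classification of all boxed patterns (Corollaries~\ref{cor:main}
and~\ref{cor:class}), and list some remaining questions.

%%%%%%%%%%%%%%%%%%%%
\section{Boxed patterns and insertion words}\label{sec:ins}

\subsection{Boxed patterns: definitions and first properties}

We identify a permutation $\sigma$ of size $n$ with its set of points
$(i,\sigma(i))$. All rectangles have sides parallel to the axes, and all
logarithms are natural.

\begin{definition}[Boxed pattern]
A set of points of $\sigma$ is \emph{boxed} if the smallest closed rectangle
containing it contains no other point of $\sigma$. We say that $\sigma$
\emph{avoids the boxed pattern} $\tau$ if no boxed set of points of $\sigma$ is
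order-isomorphic to $\tau$.
\end{definition}

\begin{observation}\label{obs:basic}
Let $\tau$ be a pattern of size at least $2$.
\begin{enumerate}
\item[(i)] If $\sigma$ avoids the boxed pattern $\tau$, then so does the
permutation formed by the points of $\sigma$ lying in any given rectangle.
\item[(ii)] We have $1\le a_n(\tau)\le a_{n+1}(\tau)$ for all $n\ge1$.
\item[(iii)] We have $a_n(2143)=a_n(3412)$.
\end{enumerate}
\end{observation}

\begin{proof}
A set which is boxed among the points of a rectangle is boxed in $\sigma$,
which gives (i). If $\tau$ does not end with its maximum, appending a new
maximum to a permutation creates no boxed occurrence of $\tau$. Otherwise,
appending a new minimum creates none. This gives (ii), and (iii) follows by
reversal.
\end{proof}

\subsection{Reading boxed occurrences on insertion words}

The \emph{sites} of a permutation $\sigma$ of size $n\ge 1$ are the numbers
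$\frac12,\frac32,\dots,n+\frac12$. For a site $v$, let $\sigma\cdot v$ be the
permutation of size $n+1$ obtained by appending $v$ to $\sigma$ and
renormalizing the values. Every permutation is built by a unique sequence of
such insertions. We attach a word to each of them.

\begin{definition}[Insertion word]
Let $v$ be a site of $\sigma$, and set $J_0=\mathbb R$. For $t=1,2,\dots$, as
long as the interval $J_{t-1}$ contains a value of $\sigma$:
\begin{enumerate}
\item let $i_t$ be the largest position such that $\sigma(i_t)\in J_{t-1}$;
\item set $\varepsilon_t=\U$ if $v>\sigma(i_t)$, and $\varepsilon_t=\D$ otherwise;
\item let $J_t$ be the component of $J_{t-1}\setminus\{\sigma(i_t)\}$ containing $v$.
\end{enumerate}
The \emph{insertion word} of $v$ is $\varepsilon_1\varepsilon_2\cdots$.
\end{definition}

For example, the site $\frac52$ of $213$ has word $\D\U\U$, and its insertion
produces $2143$. In general, this is the search for $v$ in a Cartesian tree
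\cite{Vui}. The word determines the site, and until the search stops, each of
the two letters is the next letter for some site. The positions $i_t$
decrease. The finite ends of $J_t$ are among $\sigma(i_1),\dots,\sigma(i_t)$,
and $\sigma(i_t)$ is one of them.

In \cite{BTLT}, the cells of the ribbon added by an insertion account for the
new occurrences of a bivincular pattern. The insertion word plays this role
here. A similar link between changes of letter and the patterns $2413$ and
$3142$ is used by Lecomte and Weinstein \cite{LW}.

\begin{lemma}\label{lem:word}
The last point of $\sigma\cdot v$ belongs to a boxed occurrence of $2143$
(resp.\ $3412$) if and only if the insertion word of $v$ has a factor $\U\U$
somewhere after a letter $\D$ (resp.\ a factor $\D\D$ somewhere after a letter
$\U$).
\end{lemma}

\begin{proof}
By complementation, it is enough to consider $2143$. Suppose that
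$\varepsilon_t=\varepsilon_{t+1}=\U$, and that there is a largest $s<t$ with
$\varepsilon_s=\D$. Then $J_t=(\sigma(i_t),\sigma(i_s))$, and
\[
i_{t+1}<i_t<i_s<n+1,\qquad \sigma(i_t)<\sigma(i_{t+1})<v<\sigma(i_s).
\]
This is an occurrence of $2143$. It is boxed because $i_{t+1}$ is the last
position of $\sigma$ with a value in $J_t$.

Conversely, take a boxed occurrence of $2143$ at positions $a<b<c<n+1$. The
interval $J=(\sigma(b),\sigma(c))$ contains $v$, and $a$ is the last position of
$\sigma$ with a value in $J$. As long as the search has only visited positions
larger than $a$, we have $J\subseteq J_t$, so that $i_{t+1}$ exists and is at
least $a$. Hence $a=i_{t+1}$ for some $t$ with $J\subseteq J_t$. As $J_t$
contains neither $\sigma(b)$ nor $\sigma(c)$, we get $J_t=J$. Thus $c$ and $b$
have been visited, in this order, and $i_t=b$. The letters read at $c$, $b$ and
$a$ are $\D$, $\U$ and $\U$, and the last two are consecutive.
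\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Bijection with packed floorplans}\label{sec:pfp}

\subsection{A family of permutations enumerated by Baxter numbers}

Let $\C_n$ be the set of permutations of size $n$ avoiding both boxed patterns
$2143$ and $3412$. Recall that the Baxter numbers are
\[
Bax_n=\frac{2}{n(n+1)^2}\sum_{k=1}^{n}\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}.
\]
It is known \cite{BM} that $Bax_n$ is the number of nodes in the $n$-th
generation of the tree whose root, forming the first generation, has label
$(1,1)$, and which grows by the rule
\begin{equation}\label{eq:rule}
(r,s)\ \longrightarrow\ (1,s+1),\dots,(r,s+1),\ (r+1,1),\dots,(r+1,s).
\end{equation}

Suppose that $\sigma$ has $r$ right-to-left maxima and $s$ right-to-left minima.
We divide its sites into $r+s$ \emph{zones}. For $1\le j\le r$, the zone $U_j$
consists of the sites larger than exactly $j$ right-to-left maxima. For
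$1\le j\le s$, the zone $D_j$ consists of the sites smaller than exactly $j$
right-to-left minima.

\begin{proposition}\label{prop:zones}
If $\sigma\in\C_n$, then each zone contains exactly one site $v$ such that
$\sigma\cdot v\in\C_{n+1}$. Consequently, $|\C_n|=Bax_n$.
\end{proposition}

\begin{proof}
As long as the search reads the letter $\U$, it visits the right-to-left maxima
of $\sigma$, from right to left. So $U_r$ consists of a single site, with word
$\U^r$, and for $j<r$ the zone $U_j$ consists of the sites whose word begins with
$\U^j\D$. By Lemma~\ref{lem:word}, the site of $U_r$ is allowed, and a site of
$U_j$ with $j<r$ is allowed exactly when its word alternates from the first $\D$
onwards. This singles out one site. The zones $D_j$ are symmetric.

An insertion in $U_j$ yields $r-j+1$ right-to-left maxima and $s+1$
right-to-left minima. For $D_j$, these numbers are $r+1$ and $s-j+1$. By
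Observation~\ref{obs:basic}(i), every element of $\C_{n+1}$ comes from an element
of $\C_n$. The family therefore grows according to \eqref{eq:rule}.
\end{proof}

A conjectural link between Baxter permutations and a pattern class arising
from rectangle packing appears in the thesis of Silvanus \cite{Sil}. We have
not checked whether that class is $\C_n$.

\subsection{The map $\Phi:\C_n\to\F_n$}

A rectangle $t$ is \emph{west} of a rectangle $t'$ if the abscissa of its right
side is at most that of the left side of $t'$. We define \emph{south} and
\emph{north} likewise.

\begin{definition}[Packed floorplans, \cite{BTLT}]
Let $\F_n$ be the set of tilings by $n$ rectangles, with integer side lengths,
of a rectangle whose height and width sum to $n+1$, in which no tile is both
west and north of another. Its elements are called \emph{packed floorplans}.
\end{definition}

By \cite[Sections 3 and 4]{BTLT}, $\F_n$ is in bijection with the Baxter
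tree-like tableaux of size $n$, and $|\F_n|=Bax_n$.

For a position $i$ of $\sigma$, let $\lambda^+(i)$ (resp.\ $\lambda^-(i)$) be the
nearest position to the left of $i$ with a larger (resp.\ smaller) value, or $0$
if there is none. Define $\rho^+(i)$ and $\rho^-(i)$ in the same way to the
right of $i$, with default value $n+1$. We set
\[
t_i=[\lambda^+(i),\,\rho^-(i)-1]\times[\lambda^-(i),\,\rho^+(i)-1].
\]
We shall see that these rectangles tile $[0,n]^2$. They form the diagonal
rectangulation of Law and Reading \cite{LR}, up to symmetry. We define
$\Phi(\sigma)$ by renumbering the vertical lines which carry a side of a tile
with consecutive integers, and the horizontal ones likewise.

\begin{theorem}\label{thm:pfp}
The map $\Phi$ is a bijection from $\C_n$ to $\F_n$.
\end{theorem}

\begin{proof}
Let $h<i$. If $\sigma(h)>\sigma(i)$, then $\rho^-(h)-1\le\lambda^+(i)$, so $t_h$
is west of $t_i$. Similarly, if $\sigma(h)<\sigma(i)$, then $t_h$ is south of
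$t_i$. Thus the tiles do not overlap. For $h\le j$, the unit square with top
right corner $(h,j)$ (resp.\ $(j,h)$) lies in $t_i$, where $i$ is the position of
the maximum (resp.\ minimum) of $\sigma$ on $[h,j]$. So the tiles cover $[0,n]^2$.

Since $t_i$ contains $[i-1,i]^2$, a tile can only be west or south of a tile of
larger index. Hence no tile is both west and north of another. For $0<j<n$, the
line $x=j$ (resp.\ $y=j$) carries a side of a tile exactly when $j$ is a descent
(resp.\ an ascent) of $\sigma$. After renumbering, the height and the width thus
sum to $n+1$, and $\Phi(\sigma)\in\F_n$.

The renumbering preserves the relations west and south. So $\Phi(\sigma)$
determines the indices of the tiles. It also determines $\lambda^+(i)$, which is
the largest $h$ such that $t_h$ is west of $t_i$ (or $0$), and similarly
$\lambda^-(i)$. Given the pattern of the first $i-1$ points, these two numbers
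specify the zone of the $i$-th insertion. By Proposition~\ref{prop:zones},
$\Phi$ is injective on $\C_n$, and we conclude since $|\C_n|=|\F_n|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Injection from tuples of packed floorplans}\label{sec:stack}

We now forbid the boxed pattern $2143$ alone. This section is devoted to the
following result.

\begin{theorem}\label{thm:stack}
Let $q\ge3$ be odd and let $h\ge1$. Set
\[
n=q^{2h+1}\qquad\text{and}\qquad N=\tfrac14\,h\,(q-1)^2q^{2h-2}.
\]
Then $a_n(2143)\ge a_{q-2}(2143)^N$. In particular, the $N$-tuples of packed
floorplans of $\F_{q-2}$ inject into the permutations of size $n$ avoiding the
boxed pattern $2143$.
\end{theorem}

For $q$ fixed, $N$ is of order $n\log n$.

\subsection{Stacked floorplans: definition and first properties}

Fix $m\ge1$ and $n=q^m$. We work in an $n\times n$ grid of cells $(X,Y)$, with
$0\le X,Y<n$, and we write
\[
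X=\sum_{k=1}^m x_k\,q^{m-k},\qquad Y=\sum_{k=1}^m y_k\,q^{k-1},\qquad
0\le x_k,y_k\le q-1.
\]
The two expansions run in opposite directions: the most significant digits are
$x_1$ and $y_m$. The index $k$ is called the \emph{level}.

\begin{definition}[Stacked floorplans]
For $0\le k\le m$, the floorplan $G_k$ is the partition of the grid whose tiles
are obtained by prescribing the digits
\[
x_1,\dots,x_k,\ y_{k+1},\dots,y_m.
\]
For $1\le k\le m$, a \emph{room of level $k$} is a rectangle obtained by
prescribing the digits
\[
x_1,\dots,x_{k-1},\ y_{k+1},\dots,y_m.
\]
A \emph{filling} $\pi$ assigns a permutation $\pi_B$ of $\{0,\dots,q-1\}$ to each
room $B$ of each level.
\end{definition}

The tiles of $G_0$ are the rows and those of $G_m$ are the columns; see
Figure~\ref{fig:stack}. (These floorplans are not packed in general.) A room of
level $k$ is cut horizontally into $q$ tiles of $G_{k-1}$, indexed by $y_k$, and
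vertically into $q$ tiles of $G_k$, indexed by $x_k$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.33]
\foreach \s in {0,12,24}{
  \draw (\s,0) rectangle (\s+9,9);
  \foreach \X/\Y in {0/0,1/3,2/6,3/1,4/4,5/7,6/2,7/5,8/8}
    \fill (\s+\X+0.5,\Y+0.5) circle (0.25);
}
\foreach \i in {1,...,8}{\draw (0,\i)--(9,\i); \draw (24+\i,0)--(24+\i,9);}
\foreach \i in {3,6}{\draw (12,\i)--(21,\i); \draw (12+\i,0)--(12+\i,9);}
\node at (4.5,-1.2) {$G_0$};
\node at (16.5,-1.2) {$G_1$};
\node at (28.5,-1.2) {$G_2$};
\end{tikzpicture}
\caption{The stacked floorplans for $q=3$ and $m=2$, with the points obtained
when every room is filled with the identity.}\label{fig:stack}
\end{figure}

A filling $\pi$ defines a set of points $\sigma_\pi$, by inserting the digits of
the abscissae one level at a time. We start with one point in each row. Before
step $k$, the digits $x_1,\dots,x_{k-1}$ of a point are known, so the room $B$ of
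level $k$ containing it is known. At step $k$, the point receives the digit $x_k$
such that
\[
\pi_B(x_k)=y_k.
\]

\begin{observation}\label{obs:net}
Every tile of every $G_k$ contains exactly one point of $\sigma_\pi$. In
particular, $\sigma_\pi$ is a permutation of size $n$. The points in a room $B$
form the pattern $\pi_B$, so the map $\pi\mapsto\sigma_\pi$ is injective.
\end{observation}

\begin{proof}
The first claim holds for $G_0$. In each room of level $k$, step $k$ matches the
tiles of $G_{k-1}$ bijectively with those of $G_k$, so it follows by induction.
The points of such a room are ordered horizontally by $x_k$ and vertically by
$y_k$, which gives the remaining claims.
\end{proof}

We write $p\prec p'$ if the point $p$ is to the left of and below $p'$. We write
$p\lessdot p'$, and call $(p,p')$ a \emph{cover}, if moreover no point $r$ satisfies
$p\prec r\prec p'$. The digits of $p$ and $p'$ are denoted by $x_j,y_j$ and
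$x'_j,y'_j$.

\begin{definition}[Span]
The \emph{span} of two distinct points $p,p'$ is the pair $(k,l)$, where $k$ is the
smallest level with $x_k\ne x'_k$, and $l$ is the largest level with $y_l\ne y'_l$.
\end{definition}

\begin{observation}\label{obs:span}
Let $p,p'$ be distinct points of $\sigma_\pi$ with span $(k,l)$. Then $k\le l$, and
$p\prec p'$ if and only if $x_k<x'_k$ and $y_l<y'_l$. The two points lie in the same
room of level $j$ if and only if $k=l=j$.
\end{observation}

\begin{proof}
If $l<k$, the two points lie in the same tile of $G_{k-1}$, contradicting
Observation~\ref{obs:net}. The order is read on the most significant differing
digits. Finally, sharing a room of level $j$ means that $k\ge j$ and $l\le j$.
\end{proof}

\subsection{Admissible fillings and their covers}

From now on, $m=2h+1$.

\begin{definition}[Admissible filling]\label{def:adm}
A room of level $k$ is \emph{free} if $k$ is even and its digits $x_{k-1}$ and
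$y_{k+1}$ are both odd. A filling $\pi$ is \emph{admissible} if:
\begin{enumerate}
\item $\pi_B$ is the identity for every room $B$ which is not free;
\item for every free room $B$, the permutation $\pi_B$ fixes $0$ and $q-1$, and its
$q-2$ other points form a permutation avoiding the boxed pattern $2143$.
\end{enumerate}
\end{definition}

We fix an admissible filling $\pi$. Every $\pi_B$ avoids the boxed pattern $2143$,
since a first point which is a minimum, or a last point which is a maximum,
belongs to no occurrence of $2143$. Moreover, for every point of $\sigma_\pi$ and
every level $j$,
\begin{equation}\label{eq:ends}
x_j=0\iff y_j=0,\qquad\qquad x_j=q-1\iff y_j=q-1.
\end{equation}

\begin{lemma}\label{lem:covers}
A cover $p\lessdot p'$ of $\sigma_\pi$ with span $(k,l)$ is of one of two kinds.
\begin{itemize}
\item A \emph{short cover of level $k$}: we have $k=l$ and $(x_k,x'_k)\ne(0,q-1)$.
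\item A \emph{long cover}: we have $l\ge k+2$, $x'_k=x_k+1$, $y'_l=y_l+1$, and
\[
x_j=y_j=q-1,\qquad x'_j=y'_j=0\qquad\text{for all } k<j<l.
\]
\end{itemize}
\end{lemma}

\begin{proof}
All the points considered in this proof share the digits $x_1,\dots,x_{k-1}$ and
$y_{l+1},\dots,y_m$ with $p$ and $p'$.

\smallskip
\emph{Case $l=k$.} The two points lie in one room. If $x_k=0$ and $x'_k=q-1$, then
by \eqref{eq:ends} every other point of this room lies between them. There is such
a point since $q\ge3$, a contradiction.

\smallskip
\emph{Case $l=k+1$.} We show that this case does not occur. Let $[u,v]$ denote the
point whose digit $x_k$ is $u$ and whose digit $y_l$ is $v$. It exists and is unique
by Observation~\ref{obs:net}, applied to $G_k$. The points with a given $v$ are those
of a room of level $k$, and the points with a given $u$ are those of a room of level
$l$. Write $p=[i,j]$ and $p'=[i',j']$, so that $i<i'$ and $j<j'$.

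If $k$ is odd, no room of level $k$ is free. Let $u$ be the even element of
$\{i,i+1\}$. The room of level $l$ given by $u$ is not free either, hence
\[
[i,j]\preceq[u,j]\prec[u,j']\preceq[i',j'].
\]
If $k$ is even, no room of level $l$ is free. Let $v$ be the even element of
$\{j,j+1\}$. The room of level $k$ given by $v$ is not free, hence
\[
[i,j]\preceq[i,v]\prec[i',v]\preceq[i',j'].
\]
In both chains, at least one of the weak inequalities is strict. This contradicts
$p\lessdot p'$.

\smallskip
\emph{Case $l\ge k+2$.} Let $E$ be the set of points which share the digits
$x_1,\dots,x_k$ and $y_l,\dots,y_m$ with $p$. By Observation~\ref{obs:net} applied to
$G_{l-1}$, exactly one point $e\in E$ has its $x$-digits equal to $q-1$ at all levels
strictly between $k$ and $l$. By \eqref{eq:ends}, it is also the only point of $E$
whose $y$-digits have this property. So $e$ is the rightmost and the highest point of
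$E$, and $p\preceq e$. Also $e\prec p'$, because $x_k<x'_k$ and $y_l<y'_l$. Hence
$p=e$. Symmetrically, the digits of $p'$ at these levels are all $0$.

Since $y_{k+1}=q-1$ is even, the room of level $k$ containing $p$ is not free. Let
$r$ be the point of this room whose $x$-digit of level $k$ is $x_k+1$. Then
$p\prec r$. The $y$-digit of $r$ at level $l$ is $y_l<y'_l$, so $x_k+1<x'_k$ would
give $r\prec p'$. Hence $x'_k=x_k+1$.

Likewise, $x_{l-1}=q-1$ is even, so the room of level $l$ containing $p$ is not free.
Its point whose $y$-digit of level $l$ is $y_l+1$ would lie between $p$ and $p'$ if
$y_l+1<y'_l$. Hence $y'_l=y_l+1$.
\end{proof}

A long cover with span $(k,l)$ is said to \emph{carry} at the levels $j$ with $k<j<l$.

\begin{observation}\label{obs:carry}
Let $j$ be a level. A point is the lower end of at most one cover carrying at $j$,
and the upper end of at most one such cover.
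\end{observation}

\begin{proof}
Let $p\lessdot p'$ carry at $j$, with span $(k,l)$. We have $x_k<q-1$ and $y_l<q-1$.
So $k$ and $l$ are the nearest levels, on both sides of $j$, at which the digits of
$p$ differ from $q-1$. They are therefore determined by $p$ and $j$.
Lemma~\ref{lem:covers} then gives $x'_1,\dots,x'_{l-1}$ and $y'_l,\dots,y'_m$, that is,
the tile of $G_{l-1}$ containing $p'$. This determines $p'$. In the same way, $k$ and
$l$ are the nearest levels around $j$ at which the digits of $p'$ are not $0$, so
$p'$ and $j$ determine $p$.
\end{proof}

\subsection{Avoidance of the boxed pattern $2143$}

A \emph{bowtie} consists of four distinct points $a,b,c,d$ such that
\[
a\lessdot c,\qquad b\lessdot d,\qquad a\lessdot d,\qquad b\lessdot c.
\]
The points of a boxed occurrence of $2143$, read from left to right, form a bowtie.
We shall use the following identity, valid for any function $f$ from the points to an
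abelian group:
\begin{equation}\label{eq:cycle}
\bigl(f(c)-f(a)\bigr)+\bigl(f(d)-f(b)\bigr)=\bigl(f(d)-f(a)\bigr)+\bigl(f(c)-f(b)\bigr).
\end{equation}

\begin{lemma}\label{lem:short}
The four covers of a bowtie of $\sigma_\pi$ are short.
\end{lemma}

\begin{proof}
Assume the contrary. Up to exchanging $a$ with $b$, or $c$ with $d$, the cover
$a\lessdot c$ carries at some level $j$. Define the \emph{type} $f(p)\in\mathbb Z/3\mathbb Z$
of a point $p$ to be $0$ if $x_j=0$, to be $2$ if $x_j=q-1$, and to be $1$ otherwise. By
\eqref{eq:ends}, the type can equally be read on $y_j$.

Consider any cover, with span $(k,l)$. If $j<k$ or $j>l$, it preserves the type. If
$j\in\{k,l\}$, then by Lemma~\ref{lem:covers} it preserves the type, or changes it from
$0$ to $1$, or from $1$ to $2$. If $k<j<l$, it changes the type from $2$ to $0$. So
every cover increases the type by $0$ or $1$ modulo $3$, and the covers going from type
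$2$ to type $0$ are exactly those which carry at $j$.

The left-hand side of \eqref{eq:cycle} is thus $1$ or $2$ modulo $3$. Hence one of the
covers $a\lessdot d$ and $b\lessdot c$ increases the type by $1$. As $f(a)=2$ and
$f(c)=0$, this cover carries at $j$. Observation~\ref{obs:carry} then gives $c=d$ or
$a=b$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:room}
The four points of a bowtie of $\sigma_\pi$ lie in a single room.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:short}, each of the four covers lies in a room. Let $k$ and $l$ be the
smallest and the largest of their levels. If $k=l$, the four rooms coincide, since the
rooms of one level are disjoint. Assume that $k<l$.

The digit $x_k$ increases along a short cover of level $k$, and is preserved by a short
cover of larger level. Apply \eqref{eq:cycle} with this digit as $f$. All four terms are
nonnegative and one is positive. So each of the two pairs
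\[
\{a\lessdot c,\ b\lessdot d\}\qquad\text{and}\qquad\{a\lessdot d,\ b\lessdot c\}
\]
contains a cover of level $k$. The same argument with the digit $y_l$ shows that each
pair contains a cover of level $l$.

The two covers of level $k$ belong to different pairs, so they share a point. Their other
ends $p,p'$ are either $a,b$ or $c,d$, and they lie in a common room of level $k$. The two
covers of level $l$ join $p$ and $p'$ to the fourth point, so $p$ and $p'$ also lie in a
common room of level $l$. This contradicts Observation~\ref{obs:span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
Let $\pi$ be admissible. By Lemma~\ref{lem:room}, a boxed occurrence of $2143$ in
$\sigma_\pi$ would lie in a room $B$. It would then be a boxed occurrence in $\pi_B$, and
there is none. So $\sigma_\pi$ avoids the boxed pattern $2143$.

There are $h$ even levels, all strictly between $1$ and $m$. Each has
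$\bigl(\frac{q-1}{2}\bigr)^2q^{m-3}$ free rooms, which makes $N$ free rooms in total.
Hence there are $a_{q-2}(2143)^N$ admissible fillings, and by Observation~\ref{obs:net}
they give distinct permutations. For the last statement, fill the free rooms with the
preimages of $N$ packed floorplans under the bijection $\Phi$ of Theorem~\ref{thm:pfp}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Growth exponents of boxed patterns}\label{sec:growth}

Theorem~\ref{thm:stack} concerns a sparse sequence of sizes. We pass to all sizes through
a result which holds for any boxed pattern.

\subsection{Existence of the exponent}

\begin{theorem}\label{thm:exp}
For every pattern $\tau$ of size $k\ge2$, the limit
\[
\gamma(\tau)=\lim_{n\to\infty}\frac{\log a_n(\tau)}{n\log n}
\]
exists, and $\gamma(\tau)\le 1-\dfrac{1}{k^{k+1}\log k}$.
\end{theorem}

We write $a_n$ for $a_n(\tau)$ in the proof, which relies on two lemmas.

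\begin{lemma}\label{lem:sub}
For all $u,v\ge1$, we have $a_{uv}\le 4^{uv}\,a_u^{\,v}\,a_v^{\,u}$.
\end{lemma}

\begin{proof}
Cut an avoider of size $uv$ into $u$ vertical strips of $v$ points, and into $v$
horizontal strips of $u$ points. Record the pattern of each strip, which is an avoider by
Observation~\ref{obs:basic}(i). Record also the number of points in each of the $uv$
intersections. These numbers sum to $uv$, so they can be chosen in at most
$\binom{2uv-1}{uv}\le4^{uv}$ ways. Together with the patterns of the vertical strips, they
tell in which horizontal strip the point at each position lies. The patterns of the
horizontal strips then determine the permutation.
\end{proof}

The second lemma uses repeated splitting. A sharper argument by halving is given in
\cite{KQX} for the pattern $123$.

\begin{lemma}\label{lem:upper}
With $L=\lfloor\log n/\log k\rfloor$, we have $a_n\le n!\,(1-k^{-k})^{Ln/k-n}$.
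\end{lemma}

\begin{proof}
Generate a uniform permutation by giving the ordinates $1,\dots,n$ independent uniform
abscissae in $[0,1)$, written in base $k$. For $0\le j<L$, condition on the first $j$ digits
of all abscissae. They distribute the points into $k^j$ vertical strips. In each strip,
starting from the bottom, form disjoint groups of $k$ points with consecutive ordinates in
the strip. This gives at least $n/k-k^j$ groups.

Suppose that in some group, for every $t$, the $t$-th lowest point has next digit
$\tau^{-1}(t)-1$. Then this group is a boxed occurrence of $\tau$. Conditionally on the first
$j$ digits, these events are independent for the different groups, and each has probability
$k^{-k}$. We multiply over $j$ and use $\sum_{j<L}k^j\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Set $g(n)=\frac1n\log a_n+\log4$. By Lemma~\ref{lem:sub}, $g(uv)\le g(u)+g(v)$. Fix $u\ge2$
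and $K\ge1$. For $n$ large, let $j=\lfloor\log n/\log u\rfloor-K$ and $w=\lceil n/u^j\rceil$.
Then $w\le u^{K+1}$ and $n\le u^jw\le(1+u^{-K})n$. By Observation~\ref{obs:basic}(ii),
\[
\log a_n\le\log a_{u^jw}\le(1+u^{-K})\,n\,\bigl(j\,g(u)+g(w)\bigr).
\]
Letting $n$ and then $K$ tend to infinity, we obtain
\[
\limsup_{n\to\infty}\frac{\log a_n}{n\log n}\le\frac{g(u)}{\log u}
=\frac{\log a_u}{u\log u}+\frac{\log4}{\log u}.
\]
Taking the lower limit in $u$ proves that $\gamma(\tau)$ exists. The upper bound follows from
Lemma~\ref{lem:upper}, since $n!\le n^n$ and $\log(1-k^{-k})\le-k^{-k}$.
\end{proof}

\subsection{The classification}

\begin{corollary}\label{cor:main}
We have $\gamma(2143)=\gamma(3412)>1/20$. In particular, both boxed patterns have factorial
growth, and $a_n(2143)\ge n^{n/20}$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
Letting $h$ tend to infinity in Theorem~\ref{thm:stack} gives, for every odd $q\ge3$,
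\begin{equation}\label{eq:gamma}
\gamma(2143)\ \ge\ \frac{(q-1)^2\,\log a_{q-2}(2143)}{8\,q^3\log q}.
\end{equation}
Take $q=19$. By Theorem~\ref{thm:pfp}, $a_{17}(2143)\ge Bax_{17}=105\,791\,986\,682>10^{11}$.
Therefore
\[
\gamma(2143)\ \ge\ \frac{324\cdot11\log10}{8\cdot6859\,\log19}\ >\ 0.0507 .
\]
We conclude with Observation~\ref{obs:basic}(iii).
\end{proof}

Any choice $q\ge5$ in \eqref{eq:gamma} already gives a positive exponent. The packed floorplans
supply enough fillings to reach the stated constant.

\begin{corollary}\label{cor:class}
The boxed pattern $\tau$ has the Stanley--Wilf property if and only if
\[
\tau\in\{1,\ 12,\ 21,\ 132,\ 213,\ 231,\ 312,\ 2413,\ 3142\}.
\]
For every other $\tau$, we have $a_n(\tau)=n^{(\gamma(\tau)+o(1))n}$ with $1/20<\gamma(\tau)<1$.
\end{corollary}

\begin{proof}
The nine listed patterns have the property, by \cite{AKV} for the first seven and by
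\cite[Section 4]{KQX} for the last two. For $2143$ and $3412$, we use Corollary~\ref{cor:main}.
Every other pattern satisfies $a_n(\tau)\ge\lfloor n/2\rfloor!$ by \cite{AKV}, hence
$\gamma(\tau)\ge1/2$. The existence of the exponent and its upper bound are given by
Theorem~\ref{thm:exp}.
\end{proof}

With Proposition~\ref{prop:zones}, this also settles simultaneous avoidance within the four
patterns left open in \cite{AKV}. A nonempty subset of $\{2143,3412,2413,3142\}$ has exponentially
bounded boxed avoidance unless it is $\{2143\}$ or $\{3412\}$.

\subsection{Questions raised by the growth exponent}

We have not determined $\gamma(2143)$, and our two bounds on it are far apart. The conditions of
Definition~\ref{def:adm} were chosen to keep Lemma~\ref{lem:covers} short, and they freeze more than
seven eighths of the rooms. Allowing some covers with span $(k,k+1)$ might improve the lower bound.
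For the upper bound, it would be natural to exploit Lemma~\ref{lem:word}, which describes the allowed
insertions exactly.

Corollary~\ref{cor:class} also shows that a single boxed pattern never has a growth strictly between
exponential and factorial. We do not know whether this remains true for finite sets of boxed patterns,
nor whether the Stanley--Wilf property can be decided for such sets.

%%%%%%%%%%%%%%%%%%%%
\end{document}
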